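\documentclass[reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ul}{\mathrm{ul}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Unconditional uniqueness without decay]{Unconditional uniqueness without decay for equations of KdV type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega$ be a dispersion relation of order $\al+1\geq2$ which is convex at high frequencies. We show that real solutions of
\[
\partial_tu+i\omega(D)u+\partial_x(u^2)=0
\]
on the line are determined by their initial values, provided that they stay bounded in uniformly local $L^p$, $p=\max\{2,2/(\al-1)\}$. For the KdV equation the class is $L^\infty_tL^2_{\ul}$. The proof does not use integrability. It combines a para-differential change of unknown with a linearized gauge transform.
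\end{abstract}
\subjclass[2020]{Primary: 35Q53; Secondary: 35A02, 35S50}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

We study real solutions of the initial-value problem
\begin{equation}\label{eq}
\begin{cases}
\partial_tu+i\omega(D)u+\partial_x(u^2)=0\quad\text{on }(0,T)\times\R;\\
u(0)=\phi,
\end{cases}
\end{equation}
without prescribing their behavior at spatial infinity. Here $D=-i\partial_x$, and $\omega:\R\to\R$ is an odd function with two properties:
\begin{itemize}
\item[(H1)] There are $\al\geq1$ and $c,C_j>0$ such that, for large $\xi>0$, $\omega$ is smooth,
\[
\omega''(\xi)\geq c\,\xi^{\al-1},\qquad |\omega^{(j)}(\xi)|\leq C_j\,\xi^{\al+1-j}\quad(j\geq0).
\]
\item[(H2)] For each $\psi\in C_c^\infty(\R)$, $\psi\omega$ is the Fourier transform of an $L^1$ function.
\end{itemize}
The model is the dispersion generalized Benjamin--Ono equation, $\omega=\xi|\xi|^\al$, which is the Benjamin--Ono equation for $\al=1$ and the KdV equation for $\al=2$. Further examples are the intermediate long wave equation ($\omega=\xi^2\coth\xi-\xi$), the Smith equation ($\omega=\xi\sqrt{1+\xi^2}$), the Benjamin equation ($\omega=\xi^3+\beta\xi|\xi|$) and the Kawahara equation ($\omega=\xi^5+\beta\xi^3$). The sign of $\omega$ is immaterial, since $u(t,x)\mapsto-u(t,-x)$ reverses it.

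With $I$ ranging over intervals, let
\[
\|f\|_{L^q_{\ul}}=\sup_{|I|=1}\|f\|_{L^q(I)},\qquad
\|f\|_{-1}=\sup_{|I|\leq1}\Big|\int_If\,dx\Big|,
\]
and set
\begin{equation}\label{p}
p=\max\Big\{2,\frac2{\al-1}\Big\}\in[2,\infty].
\end{equation}
By a \emph{solution} we mean a real measurable function $u$, with $\|u(t)\|_{L^p_{\ul}}$ essentially bounded on $(0,T)$, that satisfies the equation in the sense of distributions. By (H2), $\omega(D)u$ is well defined. After modification on a null set of times, $u$ is continuous from $[0,T]$ to $\mathcal S'(\R)$, and we always take this representative.

\begin{theorem}\label{main}
Assume (H1) and (H2). Let $u,u'$ be solutions on $[0,T]$ whose $L^p_{\ul}$ norms are at most $A$ at all times.

(a) If $u(0)=u'(0)$, then $u=u'$.

(b) There are $C,\theta>0$, depending only on $\omega$, $A$ and $T$, such that
\[
\sup_{t\in[0,T]}\|u(t)-u'(t)\|_{-1}\leq C\|u(0)-u'(0)\|_{-1}^{\theta}.
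\]
\end{theorem}

In particular, bounded solutions are unique for all the equations listed above. For $\al\geq2$ the class is $L^\infty_tL^2_{\ul}$, and the exponent $2$ is the least for which $u^2$ is locally integrable. The theorem can be applied to two translates of one solution. It follows that a solution with periodic data stays periodic. It also follows that if the translates of $u(0)$ are totally bounded for $\|\cdot\|_{-1}$, as they are for almost periodic data, then so are those of $u(t)$.

Uniqueness in a class that involves no auxiliary space-time norms is called unconditional. It has mostly been studied among solutions that decay or are periodic. For KdV it holds in $L^2(\R)$, by Zhou \cite{Zhou}, and in $L^2(\mathbb T)$, by Babin, Ilyin and Titi \cite{BIT}. For general dispersion with $1<\al\leq2$, Molinet and Vento \cite{MV} obtained it in $H^{1-\al/2}$, on both $\R$ and $\mathbb T$. These spaces embed in $L^p_{\ul}$. When $\al<2$, decay or periodicity can be used to reach rougher classes, which Theorem \ref{main} does not contain; see \cite{Ki,MP,MZ}.

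Much less is known when the behavior at infinity is left free. Some restriction is needed, in view of the nonzero KdV solutions with zero data in \cite{CK,Ch}. The closest earlier result is the theorem of Chapouto, Killip and Vi\c{s}an \cite{CKV} that solutions of KdV are unique in $L^\infty_{t,x}$. Their proof is based on the diagonal Green's function of the Lax operator. For general dispersion, Zhao \cite{Zhao} proved local well-posedness in uniformly local Sobolev spaces adapted to $\omega$, with more than $3/2$ derivatives. For the Benjamin--Ono equation with regular non-decaying data see also \cite{Ga,Wa}. Theorem \ref{main} enlarges the class in \cite{CKV} from $L^\infty$ to $L^2_{\ul}$, so that it also contains the classes of \cite{Zhou,BIT}. It also shows that integrability is not needed for uniqueness of this kind. We make no assertion about existence or about the range $\al<1$, and we do not claim that \eqref{p} is optimal when $\al<2$.

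The difficulty is visible in the Galilean symmetry $u\mapsto u(t,x-2ct)+c$. A constant perturbation $c$ changes the component of $u$ at frequency $N$ by a relative amount $cNt$. The difference of two rough solutions must therefore be measured in a norm that loses at least one derivative. In such a norm the interaction of two high frequencies with a low output is badly unbounded. Moreover, waves of frequency $N$ arrive from distance $N^\al$, so the problem cannot be localized in space.

We first apply a bounded normal form transformation, in the sense of Shatah \cite{Sh}, which leaves only a paraproduct \cite{Bo} at the quadratic level. We choose this paraproduct to be skew-adjoint with respect to the weight $1/\omega'$. The leading cubic error then vanishes at zero output frequency, and this controls the high-high interactions. Next, in the equation for the difference, we remove the action of low frequencies on high ones. The correction that does this is the first variation of a frequency dependent gauge factor, introduced by Tao \cite{Ta} for $\al=1$ and by Herr, Ionescu, Kenig and Koch \cite{HIKK} for $1<\al<2$. The division into a bounded normal form and a gauge is due to Ifrim and Tataru \cite{IT}; see also \cite{AL}. What remains is estimated by a uniformly local form of Kato's smoothing identity \cite{Ka}, with frequency dependent spatial scales as in \cite{Zhao}. One logarithm is lost, and it is absorbed as in Yudovich's uniqueness argument \cite{Yu}.

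In section \ref{reduction} we deduce Theorem \ref{main} from a weighted estimate for small solutions. The change of unknown is constructed in section \ref{renorm}. In section \ref{weighted} we prove the weighted estimate, assuming several technical statements. These are established in sections \ref{symbols}--\ref{limit}.

\section{Reduction to a weighted estimate}\label{reduction}

Let $\sigma=1/p$, so that
\begin{equation}\label{sigma}
0\leq\sigma\leq1/2,\qquad \al\geq1+2\sigma.
\end{equation}
The letters $K,M,N$ denote elements of $\{1,2,4,\ldots\}$. Fix an even smooth $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $\xi$ in a Euclidean space of any dimension let
\[
\varphi_1(\xi)=\chi(|\xi|),\qquad \varphi_N(\xi)=\chi(|\xi|/N)-\chi(2|\xi|/N)\quad(N\geq2).
\]
Put $P_N=\varphi_N(D)$, $P_{\leq N}=\chi(D/N)$ and $\widetilde P_N=\sum_{N/8\leq K\leq4N}P_K$. We write $P_{\lesssim N}$ for $P_{\leq CN}$, where $C$ is a suitable fixed power of $2$. For functions of $(t,x)$ let $|f|_q=\sup_t\|f(t)\|_{L^q_{\ul}}$. The kernel of $P_{\leq N}$ is $O(N(1+N|x|)^{-4})$, so
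\begin{equation}\label{bern}
|P_{\leq N}f|_\infty\lesssim N^{1/q}|f|_q,\qquad 1\leq q\leq\infty.
\end{equation}

For functions of $x$ let $d(f)=\sup_NN^{-3/4}\|P_Nf\|_{L^\infty}$. Integration by parts gives $\|P_Nf\|_{L^\infty}\lesssim N\|f\|_{-1}$ and $\|P_Nf\|_{-1}\lesssim N^{-1}\|P_Nf\|_{L^\infty}$. Hence
\begin{equation}\label{equiv}
\|f\|_{-1}\lesssim d(f)\lesssim\|f\|_{-1}^{1/2}\|f\|_{L^2_{\ul}}^{1/2}.
\end{equation}

For large dyadic $\mu$, the function $\mu^{-\al}u(\mu^{-\al-1}t,\mu^{-1}x)$ solves the equation with dispersion relation $\mu^{-\al-1}\omega(\mu\xi)$. Its $L^p_{\ul}$ norm is at most $\mu^{\sigma-\al}A$. By (H1), (H2) and a dyadic decomposition, $\chi(\cdot/\mu)\omega$ has a kernel of $L^1$ norm $O(\mu^{\al+1})$. After this rescaling we may therefore assume that
\begin{equation}\label{norm1}
\begin{gathered}
|\omega^{(j)}(\xi)|\lesssim_j\xi^{\al+1-j},\quad \omega'(\xi)\gtrsim\xi^\al,\quad \omega''(\xi)\gtrsim\xi^{\al-1}\qquad(\xi\geq1),\\
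\|\mathcal F^{-1}(\chi\omega)\|_{L^1}\lesssim1,
\end{gathered}
\end{equation}
with constants independent of $\mu$. We may also assume that both solutions satisfy
\begin{equation}\label{norm2}
|u|_p+\sup_N|P_{\leq N}u|_p\leq\ep,
\end{equation}
where $\ep$ is as small as we wish in terms of those constants. Unless stated otherwise, implicit constants depend only on $\al$ and the constants in \eqref{norm1}.

For a parameter $\lambda\geq1$ define
\begin{equation}\label{norms}
\|f\|=\sup_{x_0\in\R}\Big(\int_0^T\!\!\int_{|x-x_0|\leq1}e^{-2\lambda t}|f|^2\,dx\,dt\Big)^{1/2},\qquad
S(f)=\sum_NN^{-1-\sigma}\|P_Nf\|.
\end{equation}
We shall use the elementary inequalities
\begin{equation}\label{sums}
\sum_MM^{-1-\sigma}\|P_{\lesssim M}f\|\lesssim S(f)\lesssim\|f\|\leq|f|_\infty
\end{equation}
throughout.

\begin{proposition}\label{key}
There are $\ep,\kappa>0$ and $\lambda_0\geq1$ such that any two solutions satisfying \eqref{norm2} obey
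\[
S(u-u')\lesssim d\big(u(0)-u'(0)\big)+e^{-\kappa\lambda}\qquad\text{for all }\lambda\geq\lambda_0.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Divide $[0,T]$ into intervals of equal length $T_0\leq\kappa/2$. In this proof constants may depend on $T_0$. Let $w=u-u'$ and $d_0=d(w(0))$. By \eqref{equiv} and iteration, it suffices to find $\theta_0>0$ such that
\begin{equation}\label{step}
d(w(t))\lesssim d_0^{\theta_0},\qquad 0\leq t\leq T_0.
\end{equation}
The left-hand side is bounded, so we may assume $d_0\leq e^{-\kappa\lambda_0}$. Choose $\lambda$ with $e^{-\kappa\lambda}=d_0$, or let $\lambda\to\infty$ if $d_0=0$. Proposition \ref{key} gives
\[
\sup_{x_0}\|P_Nw\|_{L^2((0,T_0)\times(x_0-1,x_0+1))}\lesssim N^{3/2}d_0^{1/2}.
\]
By \eqref{bern} and the equation, $|P_Nw|_\infty\lesssim N^{1/2}$ and $|\nabla_{t,x}P_Nw|_\infty\lesssim N^{\al+2}$. If $|P_Nw|$ takes the value $\eta$ in $[0,T_0]\times\R$, it is thus at least $\eta/2$ on a square of side $\gtrsim\eta N^{-\al-2}$ in this strip. Consequently $\eta\lesssim N^{\al+2}d_0^{1/4}$, and
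\[
d(w(t))\lesssim\sup_N\min\{N^{-1/4},N^{\al+2}d_0^{1/4}\}.
\]
This implies \eqref{step}.
\end{proof}

\section{The renormalized equation}\label{renorm}

We begin with notation for multilinear operators. If $m(\xi)=\int e^{-iy\cdot\xi}\,d\mathfrak m(y)$ for a measure $\mathfrak m$ on $\R^n$, $n\leq3$, let
\[
m(f_1,\ldots,f_n)(x)=\int\prod_jf_j(x-y_j)\,d\mathfrak m(y),\qquad [m]=\int(1+|y|)^2\,d|\mathfrak m|(y).
\]
The norm $[\,\cdot\,]$ is submultiplicative. Composition with a fixed linear map increases it by at most a constant factor. We call $m$ a \emph{symbol of order $s$ at scale $M$} if it is supported in $|\xi|\lesssim M$ and $|\partial^\beta m|\lesssim_\beta M^{s-|\beta|}$. In that case $[m]\lesssim M^s$. If such a symbol vanishes on the kernel of a fixed linear form $\ell$, then $m/\ell$ has order $s-1$, by Taylor's formula.

We have
\begin{gather}
\|m(f_1,\ldots,f_n)\|\leq[m]\,\|f_1\|\prod_{j\geq2}|f_j|_\infty,\label{mult1}\\
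\|P_{\leq N}\,m(f_1,\ldots,f_n)\|\lesssim N^\sigma[m]\,\|f_1\|\,|f_2|_p\prod_{j\geq3}|f_j|_\infty,\label{mult2}
\end{gather}
and \eqref{mult1} also holds with $|\cdot|_q$ in place of $\|\cdot\|$. Indeed, these norms are translation invariant, so Minkowski's inequality reduces matters to $m=1$. For \eqref{mult2}, H\"older's inequality places the product in $L^q$ on unit intervals, where $1/q=1/2+\sigma\leq1$. Young's inequality then returns to $L^2$ at the cost of $N^\sigma$. The inputs may be permuted in these estimates. If $m$ is supported in $|\xi|\lesssim M$, each $f_j$ may be replaced by $P_{\lesssim M}f_j$.

Write $\omega=\omega_0+\omega_1$ with $\omega_1=\chi\omega$. Thus $\omega_0$ is smooth and vanishes on $[-1,1]$. Let
\[
L=\partial_t+i\omega_0(D),\qquad\Omega(k,l)=\omega_0(k+l)-\omega_0(k)-\omega_0(l).
\]
The equation reads $Lu=-\partial_x(u^2)-i\omega_1(D)u$, and we have the product rule
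\begin{equation}\label{leib}
L\,m(f,g)=m(Lf,g)+m(f,Lg)+(i\Omega m)(f,g).
\end{equation}

\begin{lemma}\label{division}
There is a dyadic $M_0\geq64$ with the following property. Let $M\geq M_0$, and let $m$ be a symbol of order $s$ at scale $M$, supported in $M/4\leq|(k,l)|\leq4M$. Assume that $m$ vanishes on the lines $k=0$, $l=0$ and $k+l=0$. Then $m/\Omega$ extends to a smooth function with the same support, and $[m/\Omega]\lesssim M^{s-1-\al}$.
\end{lemma}

With $\bar l=l+k/2$, we define the paraproduct $\Pi(f,g)=(i\pi)(f,g)$ by
\begin{equation}\label{pi}
\pi(k,l)=2\bar l\;\frac{\omega_0'(k+l)}{\omega_0'(\bar l)}\,\chi(40k/\bar l)\,\big(1-\chi(\bar l/4)\big).
\end{equation}
On the support of $\pi$ we have $|k|\leq|\bar l|/20$, so $|l|\approx|k+l|\approx|(k,l)|$. Hence $\varphi_N(k+l)\pi$ is a symbol of order $1$ at scale $N$, and this defines $P_N\Pi$. The two properties for which $\pi$ is designed are
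\begin{gather}
\pi(0,l)=2l\qquad\text{if }|l|\geq8,\label{pi1}\\
\frac{\pi(k,l_1)}{\omega_0'(k+l_1)}+\frac{\pi(k,l_2)}{\omega_0'(k+l_2)}=0\qquad\text{if }k+l_1+l_2=0.\label{pi2}
\end{gather}
The second holds because $\pi(k,l)/\omega_0'(k+l)$ is odd in $\bar l$ for fixed $k$, while $\bar l_1=-\bar l_2$.

The expression $\partial_x(f^2)-\Pi(f,f)$ has the symmetric symbol $im_0$, where
\[
m_0(k,l)=k+l-\tfrac12\pi(k,l)-\tfrac12\pi(l,k).
\]
For $|(k,l)|\geq8$, $m_0$ vanishes on the three lines of Lemma \ref{division}. Set
\[
b_M=-\varphi_Mm_0/\Omega\quad(M\geq M_0),\qquad b=\sum_{M\geq M_0}b_M.
\]
Let $B_M$, $B$ and $Q$ be the bilinear operators with symbols $b_M$, $b$ and $\sum_{M<M_0}i\varphi_Mm_0$. They are symmetric and, like $\Pi$, they preserve real functions. Lemma \ref{division} and \eqref{sigma} give
\begin{equation}\label{bM}
[b_M]\lesssim M^{-\al}\leq M^{-1-2\sigma}.
\end{equation}
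By \eqref{bern} and \eqref{mult1} it follows that
\begin{equation}\label{B}
\|B(f,g)\|_{L^\infty}\lesssim\|f\|_{L^p_{\ul}}\,d(g),\qquad \|B(f,g)\|\lesssim|f|_p\,S(g),
\end{equation}
the first inequality being at a fixed time.

Now let $u$ be any real function with $|u|_p\leq\ep$, not necessarily a solution. By \eqref{B} and the contraction principle, there is a unique $Z$ with $|Z|_p\leq2\ep$ such that
\begin{equation}\label{Z}
u=Z+V,\qquad V=B(Z,Z).
\end{equation}
Objects attached to a second function $u'$ carry a prime. Since $V-V'=B(Z+Z',Z-Z')$, \eqref{B} gives
\begin{equation}\label{lipZ}
\|V-V'\|\lesssim\ep S(Z-Z'),\qquad d\big(Z(t)-Z'(t)\big)\lesssim d\big(u(t)-u'(t)\big).
\end{equation}

To find the equation for $Z$, suppose for the moment that $u$, $Z$, $\partial_tu$ and $\partial_tZ$ have bounded $x$-derivatives of every order, and that
\[
Lu=-\partial_x(u^2)-i\omega_1(D)u+f.
\]
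By \eqref{leib} and the definition of $b$,
\[
Lu=LZ+2B(Z,LZ)-\partial_x(Z^2)+\Pi(Z,Z)+Q(Z,Z).
\]
Therefore $\widetilde F=LZ+\Pi(u,Z)$ satisfies
\begin{equation}\label{formal}
\widetilde F+2B(Z,\widetilde F)=R+f,
\end{equation}
where $R=R^{(1)}+R^{(2)}+R^{(3)}+R^{(4)}$ and
\begin{equation}\label{R}
\begin{aligned}
R^{(1)}&=2B(Z,\Pi(u,Z)),& R^{(2)}&=\Pi(V,Z)-2\partial_x(VZ),\\
R^{(3)}&=-\partial_x(V^2),& R^{(4)}&=-Q(Z,Z)-i\omega_1(D)u.
\end{aligned}
\end{equation}
Symmetrizing in the two copies of $Z$, we have $R^{(1)}=\sum_Mc_M(u,Z,Z)$ with
\begin{equation}\label{c}
c_M=i\varphi_M(k,l_1,l_2)\big\{b(l_1,k+l_2)\pi(k,l_2)+b(l_2,k+l_1)\pi(k,l_1)\big\}.
\end{equation}
For rough $u$ we take this series as the definition of $R^{(1)}$. Its convergence rests on the following consequence of \eqref{pi2}.

\begin{lemma}\label{cubic}
The function $\varphi_N(k+l_1+l_2)c_M$ vanishes unless $M\gtrsim N$, and
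\[
[\varphi_N(k+l_1+l_2)c_M]\lesssim NM^{-\al}.
\]
\end{lemma}

The main properties of the transformation are contained in two propositions. Let
\[
|f|_*=\sup_N\frac{|P_Nf|_\infty}{N^\sigma\log2N}.
\]

\begin{proposition}\label{nonlinear}
Assume $|u|_p,|u'|_p\leq\ep$.

(a) There is a unique $F$ with $|F|_*<\infty$ and $F+2B(Z,F)=R$. It satisfies $|F|_*\lesssim1$.

(b) For all $\Lambda\geq2$ and $\lambda\geq1$,
\[
S(F-F')\lesssim S(Z-Z')\log\Lambda+\Lambda^{-1/2}.
\]
\end{proposition}

\begin{proposition}\label{equation}
If $u$ is a solution satisfying \eqref{norm2}, then
\begin{equation}\label{eqZ}
LZ+\Pi(u,Z)=F
\end{equation}
in the sense of distributions.
\end{proposition}

\section{Proof of the weighted estimate}\label{weighted}

Besides the statements of section \ref{renorm}, we need one linear estimate.

\begin{lemma}\label{linear}
There is $N_1\geq M_0$ such that the following holds for $N\geq N_1$. Let $f$ and $a$ be real functions with $f$, $\partial_tf$ and $\partial_xa$ bounded. Assume that $f(t)$ has spectrum in $N/4\leq|\xi|\leq4N$, that $|a|_\infty\leq N^{\al-1}$, and that
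\[
Lf+a\,\partial_xf+\partial_x(af)=g.
\]
Then $\|f\|\lesssim\lambda^{-1}\|g\|+\lambda^{-1/2}\|f(0)\|_{L^\infty}$ for all $\lambda\geq1$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{key}]
Let
\[
w=u-u',\quad z=Z-Z',\quad d_0=d(w(0)),\quad S=S(z),\quad \mathcal E=S(F-F').
\]
Both $S$ and $\mathcal E$ are finite, by \eqref{bern} and Proposition \ref{nonlinear} (a). By \eqref{lipZ}, $S(w)\lesssim S$ and $d(z(0))\lesssim d_0$. So it suffices to bound $S$.

Each $P_Ku$ is Lipschitz in time with values in $L^\infty$. Hence $u$ is continuous for the norm $d$, and so is $Z$, by \eqref{lipZ} applied to two times. By \eqref{eqZ}, each $P_KZ$ is then Lipschitz in time as well. This justifies the use of \eqref{leib} and Lemma \ref{linear} below.

\medskip
{\bf Step 1: the difference equation.} Decompose
\[
w=\partial_xY+w_0,\qquad Y=\sum_{K\geq2}\partial_x^{-1}P_Kz,\qquad w_0=P_1z+V-V'.
\]
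Then
\begin{equation}\label{sizes}
\|w_0\|\lesssim S,\qquad\|P_{\lesssim N}Y\|\lesssim N^\sigma S,\qquad\|P_{\lesssim N}z\|+\|P_{\lesssim N}w\|\lesssim N^{1+\sigma}S.
\end{equation}
By Proposition \ref{equation},
\begin{equation}\label{diff}
Lz+\Pi(u,z)+\Pi(w,Z')=F-F'.
\end{equation}
Estimating the paraproducts by \eqref{bern}, \eqref{mult1} and \eqref{sizes}, we find
\[
\|P_KLz\|\lesssim K^{2+2\sigma}S+\|P_K(F-F')\|.
\]
Summation over $K\lesssim N$ gives
\begin{equation}\label{crude1}
\|P_{\lesssim N}Lz\|\lesssim N^{2+2\sigma}S+N^{1+\sigma}\mathcal E,\qquad
\|P_{\lesssim N}LY\|\lesssim N^{1+2\sigma}S+N^\sigma\mathcal E.
\end{equation}
In the same way, \eqref{eq}, \eqref{eqZ} and \eqref{bern}, used with $q=p/2$ for $u^2$, give
\begin{equation}\label{crude2}
|P_{\lesssim N}Lu|_\infty+|P_{\lesssim N}LZ'|_\infty\lesssim N^{1+2\sigma}.
\end{equation}

\medskip
{\bf Step 2: correction of a frequency block.} Fix $N\geq N_1$. Let $a=P_{\leq N/64}u$ and $\mathcal Af=a\,\partial_xf+\partial_x(af)$. Since $|a|_\infty\lesssim\ep N^\sigma$, the coefficient $a$ is admissible in Lemma \ref{linear}. Define
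\begin{align*}
m_1(k,l)&=\varphi_N(k+l)\pi(k,l)-(k+2l)\chi(64k/N)\varphi_N(l),\\
m_2(k,l)&=ik\,\varphi_N(k+l)\pi(k,l).
\end{align*}
Applying $P_N$ to \eqref{diff}, we obtain
\begin{equation}\label{block}
(L+\mathcal A)P_Nz+(im_1)(u,z)+(im_2)(Y,Z')=P_N(F-F')-P_N\Pi(w_0,Z').
\end{equation}
The symbols $m_1$ and $m_2$ have orders $1$ and $2$ at scale $N$. On their supports $|k|\leq|l|/10$, and both $|(k,l)|$ and $|k+l|$ lie in $[N/4,4N]$. They vanish on $k=0$, by \eqref{pi1} in the case of $m_1$. By Lemma \ref{division}, the functions $\gamma_j=m_j/\Omega$ satisfy
\begin{equation}\label{gamma}
[\gamma_1]\lesssim N^{-1-2\sigma},\qquad[\gamma_2]\lesssim N^{-2\sigma}.
\end{equation}
Set
\[
\Gamma=\gamma_1(u,z)+\gamma_2(Y,Z'),\qquad\zeta=P_Nz+\Gamma.
\]
Since $\gamma_2(0,l)=2il\varphi_N(l)/\omega'(l)$, the second term of $\Gamma$ is the linearized gauge mentioned in the introduction. The function $\zeta$ is real and has spectrum in $N/4\leq|\xi|\leq4N$. By \eqref{bern}, \eqref{sizes} and \eqref{gamma},
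\begin{equation}\label{Gamma}
\|\Gamma\|\lesssim\ep S,\qquad\|\mathcal A\Gamma\|\lesssim N^{1+\sigma}S,\qquad\|\zeta(0)\|_{L^\infty}\lesssim N^{3/4}d_0.
\end{equation}
In the last inequality we used $\|Y(0)\|_{L^\infty}\lesssim d(z(0))\lesssim d_0$.

By \eqref{leib} and \eqref{block},
\begin{align*}
(L+\mathcal A)\zeta={}&P_N(F-F')-P_N\Pi(w_0,Z')+\mathcal A\Gamma\\
&+\gamma_1(Lu,z)+\gamma_2(Y,LZ')+\gamma_1(u,Lz)+\gamma_2(LY,Z').
\end{align*}
From \eqref{sizes} and \eqref{crude1}--\eqref{gamma} we get
\begin{align*}
\|P_N\Pi(w_0,Z')\|+\|\gamma_1(Lu,z)\|+\|\gamma_2(Y,LZ')\|&\lesssim N^{1+\sigma}S,\\
\|\gamma_1(u,Lz)\|+\|\gamma_2(LY,Z')\|&\lesssim N^{1+\sigma}S+\mathcal E.
\end{align*}
Lemma \ref{linear} and \eqref{Gamma} now yield
\begin{equation}\label{blockbound}
\|P_Nz\|\lesssim\ep S+N^{3/4}d_0+\lambda^{-1}\big(\|P_N(F-F')\|+N^{1+\sigma}S+\mathcal E\big).
\end{equation}
This also holds for $N<N_1$. In that case $\|\partial_tP_Nz\|\lesssim S+\mathcal E$ by \eqref{crude1}, and Young's inequality in time gives $\|f\|\leq\|f(0)\|_{L^\infty}+\lambda^{-1}\|\partial_tf\|$.

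\medskip
{\bf Step 3: summation.} Let $\Lambda\geq2$. Multiply \eqref{blockbound} by $N^{-1-\sigma}$ and sum over $N\leq\Lambda$. For $N>\Lambda$ use only $\|P_Nz\|\lesssim N^\sigma$. Together with Proposition \ref{nonlinear} (b), this gives
\[
S\leq C\big(\ep+\lambda^{-1}\log\Lambda\big)S+Cd_0+C\Lambda^{-1/2},
\]
where $C$ is independent of $\ep$, $\lambda$ and $\Lambda$. Choose $\ep$ and $\kappa$ with $C(\ep+2\kappa)\leq1/2$. Take $\Lambda=e^{2\kappa\lambda}$, which is at least $2$ for large $\lambda$. Then $S\lesssim d_0+e^{-\kappa\lambda}$.
\end{proof}

\section{Symbol estimates}\label{symbols}

We use the smooth functions
\begin{equation}\label{J}
J(k,l)=\frac{\omega_0(k)+\omega_0(l)}{k+l}=\int_0^1\omega_0'\big(s(k+l)-l\big)\,ds,\qquad\nu(\tau)=\frac{\omega_0(\tau)}\tau.
\end{equation}
They satisfy
\begin{equation}\label{factor}
\Omega(k,l)=-(k+l)\big(J(k,l)-\nu(k+l)\big),\qquad J(-l,l)=\omega_0'(l).
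\end{equation}
A dyadic decomposition gives
\begin{equation}\label{nu}
[\chi(\cdot/K)\nu]\lesssim K^\al.
\end{equation}
Suppose that $M$ is large, $|l|\approx M$ and $|k+l|\leq|l|/2$. Then $J\approx M^\al$ by \eqref{norm1}. Cut off smoothly to such a region, $1/J$ is a symbol of order $-\al$ at scale $M$.

\begin{proof}[Proof of Lemma \ref{division}]
Let $\eta$ be a small negative power of $2$, and take $M_0$ large in terms of $\eta$. The functions $\chi(k/\eta M)$, $\chi(l/\eta M)$ and $\chi((k+l)/\eta M)$ have disjoint supports within the annulus. They split $m$ into three pieces and a remainder. Note that $\Omega$ is odd, and is invariant under permutations of $(k,l,-k-l)$.

On the support of the remainder, $|k|,|l|,|k+l|\geq\eta M$. By the symmetries, to bound $|\Omega|$ from below we may assume $0<k\leq l$. Then $l\approx M$, and the lower bound on $\omega''$ gives
\[
\Omega(k,l)=\int_0^k\big(\omega_0'(l+\xi)-\omega_0'(\xi)\big)\,d\xi\geq k(cl^\al-C)\gtrsim\eta M^{\al+1}.
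\]
So the remainder divided by $\Omega$ is a symbol of order $s-1-\al$.

By symmetry again, it remains to treat the piece $\chi((k+l)/\eta M)m$. It equals $(k+l)\widetilde m$, where $\widetilde m$ has order $s-1$. By \eqref{factor}, its quotient by $\Omega$ is
\[
-\frac{\widetilde m}{J-\nu(k+l)}=-\sum_{j\geq0}\widetilde m\,J^{-j-1}\nu(k+l)^j.
\]
Here $1/J$ may be replaced by a cut-off version, independent of $\eta$, of norm at most $CM^{-\al}$. Also $\nu$ may be replaced by $\chi(\cdot/2\eta M)\nu$, of norm at most $C(\eta M)^\al$. For small $\eta$ the series converges in the norm $[\,\cdot\,]$, and its sum has norm $O(M^{s-1-\al})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cubic}]
Write $\tau=k+l_1+l_2$. The assertion about the support is clear. On the support of $\varphi_M(k,l_1,l_2)\pi(k,l_2)$ we have $|(l_1,k+l_2)|\approx M$, so only the $b_K$ with $K\approx M$ contribute to \eqref{c}. Each of the two terms of $c_M$ therefore has norm $O(M^{1-\al})$. This settles the case $M\leq CN$, for any fixed $C$.

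Let $M>CN$ with $C$ large. Consider the region $|(k,l_1,l_2)|\approx M$, $|\tau|\leq\eta M$, where $\eta$ is small and fixed. At points of this region in the support of $\pi(k,l_2)$, the numbers $l_1$ and $k+l_2$ are of size $M$ and almost opposite. There $m_0(l_1,k+l_2)=\tau$, and by \eqref{factor}
\[
b=\frac1{J-\nu(\tau)}=\frac1J+\frac{\nu(\tau)}J\,b,
\]
with $b$ and $J$ evaluated at $(l_1,k+l_2)$. The same holds with $l_1$ and $l_2$ exchanged.

By \eqref{nu}, the terms containing $\nu(\tau)$ contribute $O(N^\al M^{-\al}M^{1-\al})$ to $[\varphi_N(\tau)c_M]$. This is $O(NM^{-\al})$ because $\al\geq1$. The remaining contribution is $\varphi_N(\tau)$ times
\[
i\varphi_M(k,l_1,l_2)\,\chi(2\tau/\eta M)\Big\{\frac{\pi(k,l_2)}{J(l_1,k+l_2)}+\frac{\pi(k,l_1)}{J(l_2,k+l_1)}\Big\}.
\]
This is a symbol of order $1-\al$ at scale $M$. By \eqref{factor} and \eqref{pi2} it vanishes on $\tau=0$, so it is $\tau$ times a symbol of order $-\al$. Since $[\tau\varphi_N(\tau)]\lesssim N$, the lemma follows.
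\end{proof}

\section{A uniformly local smoothing estimate}\label{smoothing}

\begin{proof}[Proof of Lemma \ref{linear}]
Let $\widetilde\varphi$ be a real even symbol of order $0$ at scale $N$, equal to $1$ on $N/4\leq|\xi|\leq4N$ and supported in $N/8\leq|\xi|\leq8N$. Then
\[
J_0(k,l)=\widetilde\varphi(k)\widetilde\varphi(l)J(k,l)
\]
is a symbol of order $\al$. To see this, use the quotient in \eqref{J} when $kl>0$ and the integral when $kl<0$. Let $v=\widetilde\varphi\sqrt{\omega'}$. The symbol $J_0-v(k)v(l)$ vanishes on $k+l=0$, so it equals $i(k+l)J_1$ with $[J_1]\lesssim N^{\al-1}$.

Multiplying the equation by $2f$, we get $\partial_t(f^2)+\partial_x\mathcal J=2fg$, where
\begin{equation}\label{flux}
\mathcal J=J_0(f,f)+2af^2=(v(D)f)^2+\partial_xJ_1(f,f)+2af^2.
\end{equation}
Thus, for nonnegative $\psi\in C_c^\infty(\R)$,
\begin{equation}\label{kato}
\iint e^{-2\lambda t}\big(2\lambda\psi f^2-\psi'\mathcal J\big)\,dx\,dt\leq\int\psi f(0)^2\,dx+2\iint e^{-2\lambda t}\psi fg\,dx\,dt.
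\end{equation}

For $h\geq1$ introduce the translation invariant norms
\[
\|f\|_{(h)}=\sup_{x_0}\Big(\frac1h\int_0^T\!\!\int_{|x-x_0|\leq h}e^{-2\lambda t}|f|^2\,dx\,dt\Big)^{1/2}\lesssim\|f\|.
\]
By the Cauchy--Schwarz inequality, any bilinear symbol $m$ satisfies
\begin{equation}\label{local}
\int_0^T\!\!\int_{|x-x_0|\leq4h}e^{-2\lambda t}|m(f,f)|\,dx\,dt\lesssim[m]\,h\,\|f\|_{(h)}^2.
\end{equation}

First take $\psi=\chi((x-x_0)/h)$ in \eqref{kato}. Using \eqref{local} and taking the supremum over $x_0$, we obtain
\[
\lambda h\|f\|_{(h)}^2\leq C\big(N^\al\|f\|_{(h)}^2+h\|f(0)\|_{L^\infty}^2+h\|f\|_{(h)}\|g\|\big).
\]
Choose $h=\max\{1,2CN^\al/\lambda\}$. The first term on the right is absorbed, and
\begin{equation}\label{avg}
\|f\|_{(h)}\lesssim\mathcal D:=\lambda^{-1}\|g\|+\lambda^{-1/2}\|f(0)\|_{L^\infty}.
\end{equation}
If $h=1$ we are done, so assume $h=2CN^\al/\lambda>1$.

Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[2,\infty)$, with $\vartheta'\leq-1/8$ on $[-1,1]$. Now take $\psi=\chi((x-x_0)/2h)\vartheta(x-x_0)$. Then $\psi'-\vartheta'(x-x_0)$ is $O(1/h)$ and is supported in $|x-x_0|\leq4h$. Against this difference we use the first formula in \eqref{flux}. Against $\vartheta'(x-x_0)$ we use the second, and integrate the term with $J_1$ by parts. By \eqref{kato}--\eqref{avg},
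\begin{align*}
\|v(D)f\|^2&\lesssim N^{\al-1}\|f\|^2+N^\al\|f\|_{(h)}^2+h\|f(0)\|_{L^\infty}^2+h\|f\|_{(h)}\|g\|\\
&\lesssim N^{\al-1}\|f\|^2+N^\al\mathcal D^2.
\end{align*}
Finally, $\|f\|\lesssim N^{-\al/2}\|v(D)f\|$, because $\widetilde\varphi/\sqrt{\omega'}$ is a symbol of order $-\al/2$. Hence $\|f\|\lesssim\mathcal D$ when $N$ is large.
\end{proof}

\section{Proof of Proposition \ref{nonlinear}}\label{remainder}

As before, let $z=Z-Z'$, $w=u-u'$ and $S=S(z)$. Recall that $\|V-V'\|+S(w)\lesssim S$, by \eqref{lipZ}. We claim that
\begin{gather}
|P_NR|_\infty\lesssim N^\sigma\log2N,\label{R1}\\
\|P_N(R-R')\|\lesssim N^{1+\sigma}S+\log(2N)\|P_{\lesssim N}z\|.\label{R2}
\end{gather}

The function $V^M=B_M(Z,Z)$ has spectrum in $|\xi|\leq3M$. By \eqref{bM} and \eqref{bern}, $|V^M|_\infty\lesssim M^{-1}$ and $|V^M|_p\lesssim M^{-1-\sigma}$. Summing over $M$, we find
\begin{equation}\label{V}
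\begin{gathered}
|V|_\infty\lesssim1,\qquad|P_{\lesssim N}\partial_xV|_\infty\lesssim\log2N,\\
|\widetilde P_NV|_\infty\lesssim N^{-1},\qquad|\widetilde P_NV|_p\lesssim N^{-1-\sigma}.
\end{gathered}
\end{equation}
We verify \eqref{R1} and \eqref{R2} for the four terms in \eqref{R}.

\medskip
\underline{The term $R^{(1)}$.} By Lemma \ref{cubic} and \eqref{bern},
\[
|P_NR^{(1)}|_\infty\lesssim\sum_{M\gtrsim N}NM^{-1-2\sigma}M^{3\sigma}\lesssim N^\sigma.
\]
In the difference, one of the three inputs is $w$ or $z$. We apply \eqref{mult2} with this input in $\|\cdot\|$, a second in $|\cdot|_p$, and the third in $|\cdot|_\infty$, where it costs $M^\sigma$. The resulting bound is
\[
N^{1+\sigma}\sum_{M\gtrsim N}M^{-1-\sigma}\big(\|P_{\lesssim M}w\|+\|P_{\lesssim M}z\|\big)\lesssim N^{1+\sigma}S.
\]

\underline{The term $R^{(2)}$.} Let $G(V,f)=\Pi(V,f)-2\partial_x(Vf)$. Write $G=\sum_MG_M$, where $G_M$ has symbol $i\varphi_M(k,l)(\pi(k,l)-2(k+l))$. Only $M\gtrsim N$ contribute to $P_NG$.

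For $M\geq32$ the symbol of $G_M$ vanishes on $k=0$, by \eqref{pi1}. It is thus $ik$ times a symbol of order $0$, and the derivative falls on $V$. For $M<32$ the symbol has bounded norm. Hence, by \eqref{V}, for $M\approx N$
\[
\|P_NG_M(V,f)\|\lesssim\log(2N)\|P_{\lesssim N}f\|,
\]
and the same holds with $|\cdot|_\infty$ in place of $\|\cdot\|$.

If $M\geq CN$ with $C$ large, then $\pi=0$ and $M/4\leq|k|\leq2M$ on the relevant support. Therefore
\[
P_NG_M(V,f)=-2\partial_xP_N\,\varphi_M(\widetilde P_MV,P_{\lesssim M}f).
\]
By \eqref{V}, \eqref{mult1} and \eqref{mult2},
\[
|P_NG_M(V,Z)|_\infty\lesssim NM^{\sigma-1},\qquad\|P_NG_M(V,z)\|\lesssim N^{1+\sigma}M^{-1-\sigma}\|P_{\lesssim M}z\|.
\]
Summation over $M$ proves \eqref{R1} for $G(V,Z)$, and the bound in \eqref{R2} for $G(V,z)$. The rest of the difference is $G(V-V',Z')$. Here no cancellation is needed: \eqref{mult1} and \eqref{mult2}, applied to the two terms of $G$ respectively, give
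\[
\|P_NG(V-V',Z')\|\lesssim N^{1+\sigma}\|V-V'\|\lesssim N^{1+\sigma}S.
\]

\underline{The terms $R^{(3)}$ and $R^{(4)}$.} The product $V^MV^K$ contributes to $P_N(V^2)$ only if $\max\{M,K\}\gtrsim N$. Hence $|P_N\partial_x(V^2)|_\infty\lesssim1$. Also
\[
\|P_N\partial_x(V^2-V'^2)\|\lesssim N\|V-V'\|\lesssim NS.
\]
The operators $Q$ and $\omega_1(D)$ have integrable kernels and involve only bounded frequencies. They contribute $O(1)$ to \eqref{R1} and $O(S)$ to \eqref{R2}. This proves the claim.

\medskip
By \eqref{bM} and \eqref{bern},
\begin{equation}\label{star}
|B(Z,f)|_*\lesssim|B(Z,f)|_\infty\lesssim\ep|f|_*\sum_MM^{-1}(\log2M)^2\lesssim\ep|f|_*.
\end{equation}
Since $|R|_*\lesssim1$ by \eqref{R1}, part (a) follows from a Neumann series.

For part (b), subtract the equations for $F$ and $F'$:
\[
F-F'+2B(Z,F-F')=R-R'-2B(z,F').
\]
The quantity $S(F-F')$ is finite by (a). Using \eqref{B} to absorb the second term, we get
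\begin{equation}\label{FF}
S(F-F')\lesssim S(R-R')+S(B(z,F')).
\end{equation}
Applying \eqref{R2} for $N\leq\Lambda$ and \eqref{R1} for $N>\Lambda$, we find
\[
S(R-R')\lesssim S\log\Lambda+\sum_{N>\Lambda}N^{-1}\log2N\lesssim S\log\Lambda+\Lambda^{-1/2}.
\]

For the last term in \eqref{FF} we split
\begin{equation}\label{split}
B_M=B_M^{\mathrm{lo}}+B_M^{\mathrm{hi}},
\end{equation}
where $B_M^{\mathrm{lo}}$ has symbol $\chi(64(k+l)/M)b_M$. Both symbols obey \eqref{bM}. In $B_M^{\mathrm{lo}}$ we may apply $\widetilde P_M$ to both inputs, so
\[
\|B_M^{\mathrm{lo}}(z,F')\|\lesssim M^{-1-\sigma}\log(2M)\|P_{\lesssim M}z\|.
\]
The same bound holds for $B_M^{\mathrm{hi}}(z,F')$ with $(\log2M)^2$ in place of $\log2M$. That function has spectrum in $|\xi|\geq M/64$, so passing from $\|\cdot\|$ to $S(\cdot)$ gains a factor $M^{-1}$. Altogether,
\[
S(B(z,F'))\lesssim\sum_MM^{-1-\sigma}\log(2M)\|P_{\lesssim M}z\|\lesssim S\log\Lambda+\Lambda^{-1/2},
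\]
where for $M>\Lambda$ we used $\|P_{\lesssim M}z\|\lesssim M^\sigma$. This proves (b). \qed

\section{Proof of Proposition \ref{equation}}\label{limit}

For dyadic $n$ let $u_n=P_{\leq n}u$. By \eqref{norm2}, $|u_n|_p\leq\ep$. Let $Z_n$ and $F_n$ be attached to $u_n$ by \eqref{Z} and Proposition \ref{nonlinear}. We have
\[
Lu_n=-\partial_x(u_n^2)-i\omega_1(D)u_n+\partial_xr_n,\qquad r_n=u_n^2-P_{\leq n}(u^2).
\]
By \eqref{bern}, $\sup_td(u_n(t)-u(t))\lesssim n^{-1/4}$. By \eqref{lipZ}, the same holds for $Z_n-Z$, and in particular $S(Z_n-Z)\to0$. Since $\Lambda$ is arbitrary in Proposition \ref{nonlinear} (b), also $S(F_n-F)\to0$. Set
\[
E_n=LZ_n+\Pi(u_n,Z_n)-F_n.
\]
For each $N$, $P_NE_n$ converges to $P_N(LZ+\Pi(u,Z)-F)$ in the sense of distributions. It remains to show that $P_NE_n\to0$.

The functions $u_n$ and $\partial_tu_n$ have bounded $x$-derivatives of every order. If $\mathcal T$ is a translation in $x$ or $t$, then
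\[
\mathcal TZ_n-Z_n+B(\mathcal TZ_n+Z_n,\mathcal TZ_n-Z_n)=\mathcal Tu_n-u_n.
\]
By \eqref{B}, the operator $B(\mathcal TZ_n+Z_n,\cdot)$ has small norm on $L^\infty$, so $Z_n$ is Lipschitz. Differentiating \eqref{Z} in $x$ and repeating the argument, we see that $Z_n$ and $\partial_tZ_n$ have bounded $x$-derivatives of every order. Thus \eqref{formal} applies, and gives $E_n+2B(Z_n,E_n)=\partial_xr_n$. The function $H_n=E_n-\partial_xr_n$ is bounded, by \eqref{star}, and satisfies
\begin{equation}\label{Hn}
H_n+2B(Z_n,H_n)=-2B(Z_n,\partial_xr_n).
\end{equation}

Let $L^q_\rho$ denote $L^q$ on $(0,T)\times\R$ with the weight $\rho(x)=(1+x^2)^{-1}$. From here on constants may depend on $T$. Because $\rho(x)\lesssim(1+|y|)^2\rho(x-y)$, we have
\begin{equation}\label{weightedmult}
\|m(f,g)\|_{L^1_\rho}\lesssim[m]\min\big\{|f|_\infty\|g\|_{L^1_\rho},\ \|f\|_{L^2_\rho}\|g\|_{L^2_\rho}\big\}.
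\end{equation}
For the same reason, the operators $P_{\leq n}$ are uniformly bounded on $L^1_\rho$ and $L^2_\rho$, and they converge strongly to the identity. Since $u\in L^2_\rho$, it follows that $r_n\to0$ in $L^1_\rho$.

Define $S_\rho(f)=\sum_NN^{-1}\|P_Nf\|_{L^1_\rho}\lesssim\|f\|_{L^1_\rho}$. By \eqref{bM} and \eqref{weightedmult},
\[
\|B(Z_n,f)\|_{L^1_\rho}\lesssim\ep S_\rho(f).
\]
So \eqref{Hn} gives $S_\rho(H_n)\lesssim S_\rho(B(Z_n,\partial_xr_n))$, and it suffices to prove that
\begin{equation}\label{last}
S_\rho(B(Z_n,\partial_xr_n))\to0.
\end{equation}

By \eqref{bM}, \eqref{bern} and \eqref{weightedmult},
\begin{equation}\label{piece}
\|B_M(Z_n,\partial_xr_n)\|_{L^1_\rho}\lesssim M^{-\sigma}\|r_n\|_{L^1_\rho}.
\end{equation}
This proves \eqref{last} if $\sigma>0$.

Suppose that $\sigma=0$. Then $u$ is bounded, so the $r_n$ are uniformly bounded and tend to $0$ in $L^2_\rho$ too. Use the splitting \eqref{split}. The terms $B_M^{\mathrm{hi}}(Z_n,\partial_xr_n)$ satisfy \eqref{piece} and gain a factor $M^{-1}$ in $S_\rho$. Their total contribution is $O(\|r_n\|_{L^1_\rho})$. For the other terms, \eqref{weightedmult} gives
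\[
\sum_M\|B_M^{\mathrm{lo}}(Z_n,\partial_xr_n)\|_{L^1_\rho}\lesssim\sum_M\|\widetilde P_MZ_n\|_{L^2_\rho}\|\widetilde P_Mr_n\|_{L^2_\rho}\lesssim\|Z_n\|_{L^2_\rho}\|r_n\|_{L^2_\rho}\to0.
\]
Here we used the inequality $\sum_M\|P_Mf\|_{L^2_\rho}^2\lesssim\|f\|_{L^2_\rho}^2$. To check it, write $f=(x+i)g$. The commutator of $P_M$ with $x$ is a Fourier multiplier of size $O(1/M)$, so
\[
\|P_Mf\|_{L^2_\rho}\leq\|P_Mg\|_{L^2}+CM^{-1}\|g\|_{L^2},
\]
and Plancherel's theorem applies. This proves \eqref{last} and Proposition \ref{equation}, and completes the proof of Theorem \ref{main}. \qed

\end{document}
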